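\documentclass[a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\StMod}{\operatorname{StMod}}
\newcommand{\supp}{\operatorname{supp}}
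\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Db}[1]{\mathbf{D}^{\mathrm b}(\Mod #1)}
\newcommand{\Kac}{\mathbf{K}_{\mathrm{ac}}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Detection and stratification]{A short proof of detection and stratification\\ for elementary supergroup schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson, Iyengar, Krause and Pevtsova proved that $\pi$-points detect the projectivity of arbitrary modules over an elementary supergroup scheme in characteristic $p\ge 3$, and they classified the localising subcategories of the stable module category that are closed under parity change. We give a short proof of both theorems. Inserting the injective resolution of a polynomial ring into Tate's resolution of the residue field builds the trivial module from explicit periodic modules, one for each point of a projective space. The Jordan normal form then shows that every non-projective module builds one of them.
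\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Dade~\cite{Dade} showed that the projectivity of a finite dimensional module over an elementary abelian $p$-group can be tested on cyclic shifted subgroups, and this is the basis of Carlson's rank varieties~\cite{Carlson}. For infinite dimensional modules the test remains valid once field extensions are allowed. It can be applied either to $M_L=L\otimes_kM$, by Benson, Carlson and Rickard~\cite{BCR}, or to $M^L=\Hom_k(L,M)$, by Benson, Iyengar, Krause and Pevtsova~\cite{BIKP-cosupport}.

In \cite{BIKP} the latter authors treat an elementary supergroup scheme $E$ over a field $k$ of characteristic $p\ge3$. Adapting a notion of Friedlander and Pevtsova~\cite{FP}, they take as test maps the \emph{$\pi$-points}: maps of superalgebras
\[
L[t,\tau]/(t^p-\tau^2)\lra L\otimes_k kE
\]
of finite flat dimension, where $L$ is an extension field of $k$. They prove two principal theorems. The first says that a $kE$-module $M$ is projective precisely when $M_L$, or equivalently $M^L$, has finite flat dimension along every $\pi$-point. The second says that $\StMod(kE)$ is stratified by cohomology, so that its localising subcategories closed under parity change correspond to the subsets of $\Proj H^{*,*}(E,k)$. These results underlie the classification for all unipotent finite supergroup schemes in \cite{BIKP-unipotent}. We reprove them here, for all elementary supergroup schemes and all modules, as Theorems~\ref{th:detection} and~\ref{th:stratification}.

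In \cite{BIKP}, projectivity is first detected on hypersurfaces, in the manner of Avramov~\cite{Avramov}, by an induction on codimension that uses two versions of the Kronecker quiver lemma. Theorems of Takahashi~\cite{Takahashi} and of Avramov and Iyengar~\cite{AI} transfer the result to $\pi$-points. Stratification then requires the Gorenstein projective modules over the test algebra, an equivalence relation on $\pi$-points, tensor and Hom formulas obtained by changing the comultiplication, and a comparison of two theories of support and cosupport. Parts of the story have other proofs. Negron and Pevtsova~\cite{NP} obtain detection on hypersurfaces, for $M_L$, from Koszul duality and differential graded sheaves. In the ungraded setting, localising subcategories are classified for elementary abelian groups by Benson, Iyengar and Krause~\cite{BIK-strat}, through a Bernstein--Gelfand--Gelfand correspondence, and for complete intersections by Stevenson~\cite{Stevenson}, through a theorem of Orlov.

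The proof below uses none of these results. To each point $\fp$ of a projective space we attach a periodic module $X_\fp$, induced from the residue field of a hypersurface, and we prove two things:
\begin{enumerate}[\quad\rm(a)]
\item the modules $X_\fp$ generate the stable module category;
\item the localising subcategory generated by any non-projective module contains some $X_\fp$.
\end{enumerate}
For (a) we apply Tate's formula for the resolution of $k$ to the injective resolution of a polynomial ring. This gives both versions of detection at once. Statement (b), and also the passage from hypersurfaces to $\pi$-points, come from one lemma whose proof is the Jordan normal form. The comultiplication is not used until the last section, and it is never changed.

The ingredients have precedents. The functor $T$ of Section~\ref{se:periodic} is an explicit form of Koszul duality for complete intersections~\cite{AB}, and the idea of studying its fibres over projective space appears in \cite{AI,NP}. Passing from residue fields to injective hulls is Neeman's method~\cite{Neeman}. Proposition~\ref{pr:jordan} is a version, for arbitrary modules, of a result of Takahashi~\cite{Takahashi}; see \cite{Takahashi-dominant} for reduction modulo regular elements in this context, and \cite{NP-spectra} for a related use of such a lemma. That a module builds its own restriction induced back along a complete intersection map was exploited by Dwyer, Greenlees and Iyengar~\cite{DGI}. The explicit $\pi$-points, and their factorisation through hypersurfaces, are those of \cite{BIKP}. What is offered here is the direct route to the two theorems through (a) and (b). The further results of \cite{BIKP} on rank varieties, cosupport and equivalence of $\pi$-points are not needed, and we do not reprove them.

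\subsection*{Outline of the paper}
Section~\ref{se:elementary} fixes notation. The lemma on hypersurfaces is proved in Section~\ref{se:hypersurfaces}, and statements (a) and (b) in Section~\ref{se:periodic}. Detection by $\pi$-points follows in Section~\ref{se:pi}, and stratification in Section~\ref{se:support}.

\section{Elementary supergroup schemes}
\label{se:elementary}

Let $k$ be a field of characteristic $p\ge3$, let $E$ be a non-trivial elementary supergroup scheme over $k$ in the sense of \cite{BIKP-detect}, and set $R=kE$. By the classification in \emph{op.~cit.}, summarised in \cite[\S1]{BIKP}, the superalgebra $R$ has the form
\[
R=P/(f_1,\dots,f_c)\quad\text{where}\quad P=k[x_1,\dots,x_c]\,,
\]
the variables $x_1,\dots,x_{c-1}$ are even, and one of the following holds.
\begin{enumerate}[\quad\rm(I)]
\item $x_c$ is even, and $f_j=x_j^p$ for all $j$.
\item $x_c$ is odd, $f_j=x_j^p$ for $j<c$, and $f_c=-x_c^2$.
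\item $x_c$ is odd, $f_j=x_j^p$ for $j<c-1$, and $f_{c-1}=x_{c-1}^{p^m}$, $f_c=x_{c-1}^p-x_c^2$. Here $c\ge 2$ and $m\ge2$.
\end{enumerate}
We treat the three types together. Set $\fm=(x_1,\dots,x_c)\subset P$. Each $f_j$ is an even element of $\fm^2$, and
\begin{equation}
\label{eq:triangular}
f_j=\pm x_j^{d_j}+(\text{a polynomial in $x_1,\dots,x_{j-1}$})\,,
\end{equation}
with $d_j=2$ if $x_j$ is odd. In particular $f_1,\dots,f_c$ is a regular sequence. Moreover
\begin{equation}
\label{eq:yz}
f_j=y_j^p-z_j^2\quad\text{with $y_j\in\fm$ even, $z_j\in\fm$ odd, and $z_j=0$ for $j<c$.}
\end{equation}

Modules over superalgebras are $\bbZ/2$-graded and need not be finitely generated, and $\Pi$ denotes parity change. The ring $P$ and its quotients are commutative in the ordinary sense. Over such rings $\otimes$, $\Hom$, $\Tor$ and $\Ext$ are those of the underlying ungraded modules. Since $R$ is local, artinian and self-injective, an $R$-module $M$ is projective if and only if $\Tor^R_1(k,M)=0$, if and only if $\Ext^1_R(k,M)=0$. For an extension field $L$ of $k$ we write $M_L=L\otimes_kM$ and $M^L=\Hom_k(L,M)$; these are modules over $R_L=L\otimes_kR$.

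\subsection*{The stable category}
\emph{All thick and all localising subcategories are assumed to be closed under $\Pi$.} We write $\Loc(-)$ for the localising subcategory generated by a class of objects. The radical filtration shows that $\Loc(k)=\StMod R$.

Let $\mathbf K$ be the homotopy category of complexes of free $R$-modules, and $\Kac$ its subcategory of acyclic complexes. For a complex $Y$ set $C_i(Y)=\Coker(Y_{i+1}\to Y_i)$. We use two standard facts; see \cite{Buchweitz,KV}. The first is that
\begin{equation}
\label{eq:Kac}
C_0\colon\Kac\lra\StMod R
\end{equation}
is an equivalence of triangulated categories, whose inverse takes a module to its complete resolution. For acyclic $Y$ one has $C_i(Y)\cong\Omega^iC_0(Y)$. The second is that there is an exact functor
\[
q\colon\Db R\lra\StMod R
\]
that takes each module to itself. If $F$ is a free resolution of $U\in\Db R$, then $q(U)\cong\Omega^{-i}C_i(F)$ for $i\gg0$.

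\section{Hypersurfaces}
\label{se:hypersurfaces}

In this section we attach a hypersurface to each point of projective space, and show that its residue field can be built from any complex with unbounded Tor.

\begin{construction}
\label{con:hypersurface}
Let $S=k[\chi_1,\dots,\chi_c]$, where each $\chi_j$ is even and has homological degree $-2$. Fix an algebraically closed extension $K$ of $k$ of transcendence degree at least $c-1$. For each $\fp\in\Proj S$ choose $(b_1,\dots,b_c)\ne0$ in $K^c$ such that $\fp$ is the kernel of
\begin{equation}
\label{eq:generic}
S\lra K[\chi^{\pm1}]\quad\text{where}\quad\chi_j\mapsto b_j\chi\,.
\end{equation}
To do so, pick $\chi_i\notin\fp$, embed the residue field of $\Proj S$ at $\fp$ in $K$, and let $b_j$ be the image of $\chi_j/\chi_i$. Set
\[
h=b_1f_1+\dots+b_cf_c\quad\text{and}\quad Q=P_K/(h)\,.
\]
The dependence of $h$ and $Q$ on $\fp$ is suppressed from the notation. There are surjections $Q\to R_K\to K$.
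\end{construction}

\begin{lemma}
\label{le:koszul}
Let $j$ be the largest index with $b_j\ne0$.
\begin{enumerate}[\quad\rm(1)]
\item The Koszul complex over $Q$ on $(f_i)_{i\ne j}$ is a resolution of $R_K$.
\item The Koszul complex over $Q$ on $(x_i)_{i\ne j}$ is a resolution of $K[x_j]/(x_j^{d_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $h$ is not a zero divisor, each of these complexes is quasi-isomorphic to the Koszul complex over $P_K$ on the same sequence with $h$ appended. In (1) the enlarged sequence arises from $f_1,\dots,f_c$ by an invertible $K$-linear substitution, so the two have isomorphic Koszul complexes. In (2) the enlarged sequence is regular, because $h\equiv\pm b_jx_j^{d_j}$ modulo $(x_i)_{i\ne j}$, by \eqref{eq:triangular}.
\end{proof}

\begin{proposition}
\label{pr:jordan}
Let $\bfC$ be a thick subcategory of $\Db Q$ containing all free modules. If $\bfC$ contains a complex $U$ with $\Tor^Q_i(K,U)\ne0$ for infinitely many $i$, then $\bfC$ contains $K$.
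\end{proposition}

\begin{proof}
With $j$ as above, write $x=x_j$, $d=d_j$ and $\bar Q=K[x]/(x^d)$. Let $F$ be a free resolution of $U$, and set $W=C_l(F)$ for some large $l$. Then $W$ is in $\bfC$, for $F_{<l}$ is a bounded complex of free modules, and
\[
\Tor^Q_i(-,W)\cong\Tor^Q_{i+l}(-,U)\quad\text{for $i>0$.}
\]
By Lemma~\ref{le:koszul}(2) the $Q$-module $\bar Q$ has finite projective dimension, so we may take $l$ so large that $\Tor_i^Q(\bar Q,W)=0$ for $i>0$. The module $\bar W=\bar Q\otimes_QW$ is then quasi-isomorphic to the Koszul complex of $W$ on $(x_i)_{i\ne j}$, and hence lies in $\bfC$. It is not free over $\bar Q$, because $\Tor_i^{\bar Q}(K,\bar W)\cong\Tor_i^Q(K,W)$.

Every graded $\bar Q$-module is a direct sum of cyclic ones. Thus $\bfC$ contains a Jordan block $J_r=K[x]/(x^r)$ with $0<r<d$. If $r>1$, then $d>2$, so $x$ is even, and there is an exact sequence of $\bar Q$-modules
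\[
0\lra J_r\xrightarrow{\ \binom{x}{1}\ }J_{r+1}\oplus J_{r-1}\xrightarrow{\ (1\ \ -x)\ }J_r\lra0\,.
\]
It shows that $J_{r-1}$ is in $\bfC$. By descending induction, so is $J_1=K$.
\end{proof}

\section{Periodic modules}
\label{se:periodic}

This section contains the proofs of statements (a) and (b) from the Introduction. Modules over $S$ are $\bbZ$-graded and have even parity.

\begin{construction}
\label{con:tate}
Write $f_j=\sum_ix_ig_{ij}$, where $g_{ij}\in\fm$ has the parity of $x_i$. Let $\Lambda$ be the ordinary exterior algebra over $k$ on $e_1,\dots,e_c$, where $e_i$ has homological degree $1$ and the parity of $x_i$. Let $\partial_i$ be the contraction dual to $e_i$, so that $\partial_ie_l+e_l\partial_i=\delta_{il}$. For any $S$-module $B$, the operator
\[
\tilde d=\sum_ix_i\partial_i+\sum_{i,j}g_{ij}e_i\chi_j\quad\text{on}\quad P\otimes_k\Lambda\otimes_kB
\]
has degree $-1$, preserves parity, and satisfies
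\begin{equation}
\label{eq:square}
\tilde d^{\,2}=\sum_jf_j\chi_j\,.
\end{equation}
It therefore makes
\[
T(B)=R\otimes_k\Lambda\otimes_kB
\]
a complex of free $R$-modules. The functor $T$ commutes with shifts and direct sums, and takes short exact sequences to degreewise split exact sequences.

Let $S^\vee$ be the graded $k$-dual of $S$; it is the $S$-module underlying a divided power algebra. Tate's theorem~\cite[Theorem~4]{Tate} states that
\[
T(S^\vee)\quad\text{is a free resolution of $k$ over $R$.}
\]
It holds over any field, and for a regular sequence in $\fm$ of any length, with one variable $\chi_j$ for each term of the sequence.
\end{construction}

\begin{definition}
For $\fp\in\Proj S$ view $K[\chi^{\pm1}]$ as an $S$-module through \eqref{eq:generic}, and set
\[
T_\fp=T(K[\chi^{\pm1}])\quad\text{and}\quad X_\fp=C_0(T_\fp)\,.
\]
Multiplication by $\chi$ makes the complex $T_\fp$ periodic of period two.
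\end{definition}

\begin{lemma}
\label{le:fibre}
Fix $\fp\in\Proj S$, and let $M$ be an $R$-module.
\begin{enumerate}[\quad\rm(1)]
\item The complex $T_\fp$ is acyclic, and $0\ne X_\fp\cong q(R_K\lotimes_QK)$ in $\StMod R$.
\item If $\Tor_i^Q(K,M_K)=0$ for $i\gg0$, then $T_\fp\otimes_RM$ is acyclic.
\item If $\Ext^i_Q(K,M^K)=0$ for $i\gg0$, then $\Hom_R(T_\fp,M)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Tate's theorem to the single element $h=\sum_ix_i(\sum_jb_jg_{ij})$ of $P_K$. It gives a free resolution $G$ of $K$ over $Q$ with
\[
R_K\otimes_QG=T\bigl(K[\chi^{\pm1}]/\chi K[\chi]\bigr)\,.
\]
This complex coincides with $T_\fp$ in degrees $\ge c$. Hence in large degrees the complexes $T_\fp$, $T_\fp\otimes_RM$ and $\Hom_R(T_\fp,M)$ compute
\[
\Tor^Q_*(R_K,K)\,,\quad\Tor^Q_*(K,M_K)\quad\text{and}\quad\Ext_Q^*(K,M^K)\,,
\]
respectively. The first vanishes in large degrees by Lemma~\ref{le:koszul}(1). Periodicity now yields the three claims of acyclicity. For $i\gg0$ we get $X_\fp\cong\Omega^{-i}C_i(R_K\otimes_QG)$, which is $q(R_K\lotimes_QK)$. Finally, $T_\fp\otimes_Rk$ is non-zero and has zero differential, so $T_\fp$ is not contractible.
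\end{proof}

We recall the shape of the minimal injective resolution of $S$ in the category of graded modules; see \cite[\S\S3.2, 3.3, 3.6]{BH}. As $S$ is Gorenstein of dimension $c$, it is
\begin{equation}
\label{eq:cousin}
0\lra S\lra I^0\lra\cdots\lra I^{c-1}\lra I^c\lra0\,,
\end{equation}
where $I^j$ is a direct sum of shifts of the injective hulls $I(\fp)$ of $S/\fp$, one for each homogeneous prime $\fp$ of height $j$. In particular $I^c$ is a shift of $S^\vee$, and the primes occurring in the other terms lie in $\Proj S$. Each element of $I(\fp)$ is killed by a power of $\fp$, and homogeneous elements outside $\fp$ act bijectively on $I(\fp)$.

\begin{theorem}
\label{th:generation}
One has $\Loc(X_\fp\mid\fp\in\Proj S)=\StMod R$.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the class of $S$-modules $B$ such that $T(B)$ is in the localising subcategory of $\mathbf K$ generated by the $T_\fp$. For such a $B$ the complex $T(B)$ is acyclic, and each $C_iT(B)$ lies in $\Loc(X_\fp\mid\fp\in\Proj S)$, by \eqref{eq:Kac}. The class $\mathcal B$ is closed under shifts, direct sums and summands, and it has the two-out-of-three property for short exact sequences. It is therefore closed under unions of chains $B_1\subseteq B_2\subseteq\cdots$, by the telescope sequence $0\to\bigoplus B_r\to\bigoplus B_r\to\bigcup B_r\to0$.

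Fix $\fp\in\Proj S$ and let $\kappa(\fp)$ be the graded field of fractions of $S/\fp$. Every graded $\kappa(\fp)$-module is a direct sum of shifts of $\kappa(\fp)$. The class $\mathcal B$ contains a non-zero one, namely $K[\chi^{\pm1}]$, so it contains them all. The annihilators of the powers $\fp^r$ form an exhaustive filtration of $I(\fp)$ whose subquotients are $\kappa(\fp)$-modules. Thus $I(\fp)$ is in $\mathcal B$, and hence so are $I^0,\dots,I^{c-1}$.

Now apply $T$ to \eqref{eq:cousin}. As $T(S)$ vanishes in degrees above $c$, for $i\gg0$ we obtain an exact sequence of complexes
\[
0\lra T(I^0)_{\ge i}\lra\cdots\lra T(I^{c-1})_{\ge i}\lra T(I^c)_{\ge i}\lra0\,.
\]
Each of them has homology only in degree $i$; for the last one this is Tate's theorem. So the sequence
\[
0\lra C_iT(I^0)\lra\cdots\lra C_iT(I^{c-1})\lra C_iT(I^c)\lra0
\]
is exact. Its last term is a syzygy of $k$, and the others lie in $\Loc(X_\fp\mid\fp\in\Proj S)$. This subcategory therefore contains $k$, which generates $\StMod R$.
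\end{proof}

\begin{corollary}
\label{co:detection}
An $R$-module $M$ is projective if $T_\fp\otimes_RM$ is acyclic for all $\fp\in\Proj S$. The same is true if $\Hom_R(T_\fp,M)$ is acyclic for all $\fp\in\Proj S$.
\end{corollary}

\begin{proof}
The complexes $Y$ for which $Y\otimes_RM$ is acyclic form a localising subcategory of $\Kac$. If it contains every $T_\fp$, then by Theorem~\ref{th:generation} it contains a complete resolution of $k$, and so $\Tor_1^R(k,M)=0$. The same argument with $\Hom_R(Y,M)$ gives $\Ext^1_R(k,M)=0$.
\end{proof}

\begin{theorem}
\label{th:contains}
If $M$ is not projective, then $X_\fp\in\Loc(M)$ for some $\fp\in\Proj S$.
\end{theorem}

\begin{proof}
By Corollary~\ref{co:detection} and Lemma~\ref{le:fibre}(2), there is a $\fp$ such that $\Tor^Q_i(K,M_K)\ne0$ for infinitely many $i$. Since $R_K$ has finite projective dimension over $Q$, the class
\[
\bfC=\{U\in\Db Q\mid q(R_K\lotimes_QU)\in\Loc(M)\}
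\]
is defined. It is a thick subcategory containing the free modules.

The elements $f_i$ act as zero on $M_K$, so by Lemma~\ref{le:koszul}(1) each homology module of $R_K\lotimes_QM_K$ is a finite direct sum of copies of $M_K$. This holds over $Q$, hence over its quotient $R_K$. Over $R$, the module $M_K$ is a direct sum of copies of $M$. A bounded complex is built from its homology modules by truncation triangles, so $M_K$ is in $\bfC$. Proposition~\ref{pr:jordan} gives $K\in\bfC$, and by Lemma~\ref{le:fibre}(1) this means that $X_\fp\in\Loc(M)$.
\end{proof}

\section{\texorpdfstring{$\pi$}{pi}-points}
\label{se:pi}

We now deduce the first of the two theorems.

\begin{definition}
For an extension field $L$ of $k$ set $A_L=L[t,\tau]/(t^p-\tau^2)$, with $t$ even and $\tau$ odd. Following \cite{BIKP}, a \emph{$\pi$-point} of $E$ is a map $\alpha\colon A_L\to R_L$ of graded $L$-algebras along which $R_L$ has finite flat dimension. We write $\alpha^*$ for restriction along $\alpha$.
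\end{definition}

\begin{construction}
\label{con:pi}
Fix $\fp\in\Proj S$. In the notation of \eqref{eq:yz}, define a map of graded $K$-algebras
\[
K[t,\tau]\lra P_K\quad\text{by}\quad t\mapsto\sum_jb_j^{1/p}y_j\quad\text{and}\quad\tau\mapsto b_c^{1/2}z_c\,,
\]
for some choice of the square root. It sends $t^p-\tau^2$ to $h$, and so induces a map
\[
\alpha_\fp\colon A_K\lra Q\lra R_K\,.
\]
Since $h$ is not a zero divisor, $Q\cong P_K\lotimes_{K[t,\tau]}A_K$. For each $A_K$-module $U$ we thus have $Q\lotimes_{A_K}U\cong P_K\lotimes_{K[t,\tau]}U$, and so $Q$ has flat dimension at most two over $A_K$. Together with Lemma~\ref{le:koszul}(1), this shows that $\alpha_\fp$ is a $\pi$-point.
\end{construction}

\begin{theorem}
\label{th:detection}
For any $kE$-module $M$ the following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $M$ is projective;
\item $\alpha^*(M_L)$ has finite flat dimension for each $\pi$-point $\alpha\colon A_L\to R_L$;
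\item $\alpha^*(M^L)$ has finite flat dimension for each $\pi$-point $\alpha\colon A_L\to R_L$.
\end{enumerate}
In \emph{(2)} and \emph{(3)} it is enough to test the $\pi$-points $\alpha_\fp$, all of which are defined over $K$.
\end{theorem}

\begin{proof}
If $M$ is projective, it is also injective, so over $R_L$ the module $M_L$ is projective and $M^L$ is injective. Both are thus free, and (2) and (3) follow from the definition of a $\pi$-point.

For the converses fix $\fp$, write $A=A_K$, and set $U=Q\lotimes_AK$. This complex is in $\Db Q$, by Construction~\ref{con:pi}. Moreover $\Tor^Q_i(K,U)\cong\Tor^A_i(K,K)$ is non-zero for all $i\ge0$, since $A$ is singular at the origin. So Proposition~\ref{pr:jordan} applies to $U$.

(2)$\Rightarrow$(1) The complexes $V$ with $\Tor_i^Q(V,M_K)=0$ for $i\gg0$ form a thick subcategory of $\Db Q$ containing the free modules. It contains $U$, because
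\[
\Tor_i^Q(U,M_K)\cong\Tor_i^A(K,\alpha_\fp^*(M_K))\,.
\]
Hence it contains $K$, and $T_\fp\otimes_RM$ is acyclic by Lemma~\ref{le:fibre}(2). As $\fp$ is arbitrary, $M$ is projective by Corollary~\ref{co:detection}.

(3)$\Rightarrow$(1) The ring $A$ is Gorenstein of dimension one. So for $i\ge2$ the functor $\Ext_A^i(K,-)$ vanishes on $A$, hence on flat modules, and hence on modules of finite flat dimension. Therefore
\[
\Ext^i_Q(U,M^K)\cong\Ext_A^i(K,\alpha_\fp^*(M^K))=0\quad\text{for $i\ge2$.}
\]
Now argue as before, with the complexes $V$ such that $\Ext_Q^i(V,M^K)=0$ for $i\gg0$, and with Lemma~\ref{le:fibre}(3).
\end{proof}

\section{Support and stratification}
\label{se:support}

It remains to compute the cohomological support of $X_\fp$; the second theorem then follows formally from Theorems~\ref{th:generation} and~\ref{th:contains}.

\subsection*{Cohomology}
Set $H=H^{*,*}(E,k)=\Ext_R^{*,*}(k,k)$, graded by cohomological degree and parity. This ring is graded commutative and finitely generated. Its quotient $\bar H$ by the nil radical is a polynomial ring on $c$ generators. They have bidegree $(2,0)$, except that in types (II) and (III) one of them, $\zeta$, has bidegree $(1,1)$; see \cite[Theorem~5]{Sjodin} or \cite[\S5]{BIKP-detect}.

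The $\chi_j$ act on the resolution $T(S^\vee)$ of $k$ by commuting chain maps. This defines a map of $k$-algebras $S\to H$.

\begin{lemma}
\label{le:proj}
The map $S\to H$ is injective, and each bihomogeneous element of $H$ has a power in $S$. Contraction is a bijection $\Proj H\to\Proj S$.
\end{lemma}

\begin{proof}
A non-zero homogeneous $s\in S$ acts surjectively on $S^\vee$, so its composite with the augmentation $T(S^\vee)\to k$ is non-zero. The resolution is minimal, hence $s\ne0$ in $H$. As $S$ is reduced, it also embeds in $\bar H$. Since $\dim_k\bar H^{2,0}=c$, its image is the subalgebra generated by $\bar H^{2,0}$. Thus $\bar H$ is either $S$, or $S[\zeta]$ with $\zeta^2\in S$.

Consequently, for bihomogeneous $\xi\in H$ one has $\xi^2=s+\nu$ with $s\in S$ central and $\nu$ nilpotent. Then $\xi^{2p^r}=s^{p^r}$ for $r\gg0$. This shows that contraction is injective. It is surjective by lying over, applied to the finite extension $S\subseteq\bar H$.
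\end{proof}

From now on we identify $\Proj H$ with $\Proj S$. For a module $M$, the graded stable morphisms $\sHom^{*,*}(k,M)$ form an $H$-module under composition.

\begin{lemma}
\label{le:local}
A bihomogeneous element of $H$ acts on $\sHom^{*,*}(k,X_\fp)$ nilpotently if it is in $\fp$, and bijectively if it is not.
\end{lemma}

\begin{proof}
We use Eisenbud's operators~\cite[\S1]{Eisenbud}, and recall why they are natural. Lift a complex $Y$ of free $R$-modules to free $P$-modules with a map $\tilde d$, and write $\tilde d^{\,2}=\sum_jf_j\tilde\theta_j$. Let $\theta_j$ be the reduction of $\tilde\theta_j$ to $Y$. Because $f_1,\dots,f_c$ is a regular sequence, any relation $\sum_jf_j\psi_j=0$ among maps of free $P$-modules forces each $\psi_j$ to vanish over $R$. Applied to the relation $\tilde d\,\tilde d^{\,2}=\tilde d^{\,2}\tilde d$, this shows that $\theta_j\colon Y\to\Sigma^2Y$ is a chain map. Given a chain map $\phi\colon Y\to Y'$, choose a lift $\tilde\phi$ and write $\tilde d\tilde\phi-\tilde\phi\tilde d=\sum_jf_j\psi_j$. Then
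\[
\sum_jf_j(\tilde\theta_j\tilde\phi-\tilde\phi\tilde\theta_j)=\tilde d^{\,2}\tilde\phi-\tilde\phi\tilde d^{\,2}=\sum_jf_j(\tilde d\psi_j+\psi_j\tilde d)\,,
\]
so $\theta_j\phi$ is homotopic to $\phi\theta_j$.

By \eqref{eq:square} we may take $\theta_j=\chi_j$ on any complex $T(B)$. Let $Y$ be a complete resolution of $k$ with $Y_{\ge0}=T(S^\vee)$, and extend the given lift of $T(S^\vee)$ to $Y$. Then $\theta_j$ on $Y$ represents $\chi_j\in H$. On the other hand, $\theta_j=b_j\chi$ on $T_\fp$ and on its shifts. By \eqref{eq:Kac}, the elements of $\sHom^{*,*}(k,X_\fp)$ are the homotopy classes of maps $\phi\colon Y\to\Sigma^i\Pi^lT_\fp$. They form a module over $K[\chi^{\pm1}]$, through its action on $T_\fp$, and we have just seen that $\phi\chi_j=b_j\chi\phi$.

Thus $S$ acts through the map \eqref{eq:generic}. Its homogeneous elements therefore act as zero if they are in $\fp$, and bijectively otherwise. Lemma~\ref{le:proj} completes the proof.
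\end{proof}

\subsection*{Local cohomology}
The comultiplication of $kE$ gives $\StMod R$ a tensor product $\otimes_k$ and an action of $H$. To this action, Benson, Iyengar and Krause~\cite[\S\S4--6]{BIK-local} attach an exact functor $\Gamma_\fp$ on $\StMod R$ for each $\fp\in\Proj H$; see \cite[\S7]{BIKP} for the graded setting. We need only the following formal properties. The functor $\Gamma_\fp$ commutes with $\Pi$ and with direct sums. Its essential image $\Gamma_\fp\StMod R$ is the localising subcategory of modules $M$ for which $\sHom^{*,*}(k,M)$ is $\fp$-local and $\fp$-torsion. On this subcategory $\Gamma_\fp$ is isomorphic to the identity, and $\Gamma_\fq$ vanishes for $\fq\ne\fp$. By Lemma~\ref{le:local}, then,
\begin{equation}
\label{eq:gamma}
\Gamma_\fp X_\fp\cong X_\fp\ne0\quad\text{and}\quad\Gamma_\fq X_\fp=0\quad\text{for $\fq\ne\fp$.}
\end{equation}

\begin{definition}
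The \emph{support} of a $kE$-module $M$ is
\[
\supp_E(M)=\{\fp\in\Proj H\mid\Gamma_\fp M\ne0\}\,.
\]
The category $\StMod R$ is \emph{stratified} by $H$ if each $\Gamma_\fp\StMod R$ has no proper non-zero localising subcategory, and the local-global principle holds:
\[
\Loc(M)=\Loc(\Gamma_\fp M\mid\fp\in\Proj H)\quad\text{for all $M$.}
\]
\end{definition}

\begin{theorem}
\label{th:stratification}
For every elementary supergroup scheme $E$ over $k$, the $\bbZ/2$-graded triangulated category $\StMod(kE)$ is stratified by $H^{*,*}(E,k)$. The maps
\[
\bfC\mapsto\bigcup_{M\in\bfC}\supp_E(M)\quad\text{and}\quad W\mapsto\Loc(X_\fp\mid\fp\in W)
\]
are mutually inverse bijections between the localising subcategories of $\StMod(kE)$ closed under $\Pi$ and the subsets of $\Proj H^{*,*}(E,k)$.
\end{theorem}

\begin{proof}
Applying $\Gamma_\fp$ to Theorem~\ref{th:generation} and using \eqref{eq:gamma} gives
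\[
\Gamma_\fp\StMod R=\Loc(X_\fp)\,.
\]
Let $N$ be a non-zero object in this subcategory. By Theorem~\ref{th:contains} there is a $\fq$ with $X_\fq\in\Loc(N)\subseteq\Loc(X_\fp)$, and \eqref{eq:gamma} forces $\fq=\fp$. Thus $\Loc(N)=\Loc(X_\fp)$, which proves minimality.

Now let $M$ be any module, and set $W=\{\fp\mid X_\fp\in\Loc(M)\}$. Every localising subcategory is a tensor ideal, because $\Loc(k)=\StMod R$. So $X_\fp\otimes_kM$ lies in both $\Loc(X_\fp)$ and $\Loc(M)$, and by minimality it is zero unless $\fp\in W$. Tensoring Theorem~\ref{th:generation} with $M$ shows that the modules $X_\fp\otimes_kM$ generate $M$. Hence
\[
\Loc(M)=\Loc(X_\fp\mid\fp\in W)\,.
\]
Apply $\Gamma_\fq$ and use \eqref{eq:gamma} once more: $\Loc(\Gamma_\fq M)$ is $\Loc(X_\fq)$ if $\fq\in W$, and is zero otherwise. This proves the local-global principle, and also that $W=\supp_E(M)$.

It follows that a localising subcategory is generated by the $X_\fp$ with $\fp$ in its support. Conversely, for any subset $W$ of $\Proj H$, the support of $\Loc(X_\fp\mid\fp\in W)$ is $W$, by \eqref{eq:gamma}.
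\end{proof}

\end{document}
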